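# Replacing the complex delta function by a normalizable amplitude: the optimal accuracy of causal exponential decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Causal exponential decay is usually obtained either by integrating the Breit-Wigner amplitude over negative energies or by replacing it with the complex delta function. Neither prescription gives a normalizable amplitude on the scattering spectrum. We determine how accurately such an amplitude can reproduce the causal result. For a resonance of energy $E_R$, we construct an amplitude whose error is suppressed by any prescribed factor $e^{-L(t)}$ with $\int L(t)t^{-2}dt<\pi E_R$, and we prove that the constant $\pi$ is optimal. For narrow resonances, this yields a sharp trade-off between causality and the exponential law. For resonances of any width, we find the least uniform error allowed by a long rise time, including its exact asymptotic prefactor.

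## 1. Introduction

A resonance of complex energy $z=E_R-i\Gamma/2$, with $E_R,\Gamma>0$, is expected to produce the signal

$$g(t)=\theta(t)\,e^{-izt},\tag{1.1}$$

where $t$ is measured from the arrival of the wave front. The Fourier transform of $g$ is the Breit-Wigner amplitude on the whole real line, whereas the scattering spectrum is $[0,\infty)$.

De la Madrid [1] observed that the complex delta function yields the exponential without reference to negative energies:

$$\int_0^\infty dE\,e^{-iEt}f(E)\,\delta(E-z)=f(z)e^{-izt},\qquad t>0.\tag{1.2}$$

However, $\delta(E-z)$ is not the amplitude of a normalizable state. Multiplying $f$ by $e^{iEs}$ leaves $|f|$ unchanged on the spectrum, but multiplies $|f(z)|$ by the unbounded factor $e^{\Gamma s/2}$. Moreover, Eq. (1.2) excludes negative times, so it says nothing about the size of the signal ahead of the front.

It is then natural to ask how much of Eqs. (1.1) and (1.2) a normalizable amplitude can recover, at positive and negative times alike. We answer this question with matching upper and lower bounds.

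Section 2 reviews earlier work and fixes the notation. Section 3 constructs the amplitude, and Sec. 4 proves that it is optimal for narrow resonances. Section 5 gives the least error for a resonance of arbitrary width, and Sec. 6 concludes.

## 2. Causality and the lower bound of the energy

Fermi's two-atom calculation [2], Taylor's treatment of unstable states [3] and the Weisskopf-Wigner approximation [4] all reach a causal result by adding negative energies. Exact exponentials can instead be obtained outside the Hilbert space, from complex delta functions [5, 6] or from functionals on Hardy spaces [7]. Kim and Ordonez [8] found such a generalized state with a sharp wave front.

Inside the Hilbert space, Khalfin [9] showed that decay cannot remain exponential forever, and Hegerfeldt [10] showed that a nonzero signal cannot vanish ahead of a front. Bialynicki-Birula [11] showed that photon tails can nevertheless be almost exponentially small; Ref. [12] gives a recent account. These results identify the possible types of falloff. They do not give the least error at given $E_R$ and $\Gamma$. Local observables in field theory are exactly causal [13], and strictly causal multiphoton states can be close to a single photon [14]. Our subject is the one-particle amplitudes and transition amplitudes considered in Ref. [1].

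Two of our tools are classical. Weighted approximation by means of an outer function is Wiener's method [15]. Approximation on part of the line under a constraint on the rest goes back to Krein and Nudel'man [16]; see Ref. [17] for $L^2$ convergence rates and Ref. [18] for the reduction of the uniform problem to Nehari's problem. A sharp exponent was recently found for a related filter problem with a prescribed passband [19]. To our knowledge, the threshold $\pi E_R$, the trade-off (4.4) and the asymptotic formula (5.3) are new.

We call $\psi$ a *physical signal* if

$$\psi(t)=\int_0^\infty dE\,e^{-iEt}a(E),\qquad a\in L^2(0,\infty).$$

Pointwise statements on the real line are meant almost everywhere. We write $H^p$ for the Hardy spaces of the half-plane $\operatorname{Im}t<0$ and use the following standard facts [20].

- **(H1)** The physical signals form the closed subspace $H^2$ of $L^2(\mathbb R)$, which is preserved by multiplication by $H^\infty$ functions.
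- **(H2)** If $v\in H^\infty$, then $\log|v|$ is at most the Poisson integral of its boundary values.
- **(H3)** For $G\in L^\infty(\mathbb R)$, $\operatorname{dist}(G,H^\infty)=\sup\{|\int Gk|:k\in H^1,\ \|k\|_1\le1\}$.
- **(H4)** Evaluation at $s-iy$ has norm $1/(4\pi y)$ on $H^1$. If the length of a curve within each strip $-h<\operatorname{Im}t<0$ is at most $Ch$, then the integral of $|k|$ along the curve is at most $C'\|k\|_1$ for all $k\in H^1$ (Carleson's theorem).

## 3. Substituting the complex delta function by a normalizable amplitude

Let a measurable function $L(t)\ge0$ specify the accuracy wanted at time $t$, and suppose that

$$\Lambda\equiv\frac1\pi\int_{-\infty}^\infty\frac{L(t)}{t^2}\,dt<E_R.\tag{3.1}$$

For $\operatorname{Im}t<0$, define the outer function

$$B(t)=\exp\left[\frac1{\pi i}\int_{-\infty}^\infty L(s)\left(\frac1{s-t}-\frac1s\right)ds\right].$$

Since $-\log|B|$ is the Poisson integral of $L$, we have $|B|\le1$, with $|B|=e^{-L}$ on the real line. Our signal is

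$$\psi_L(t)=g(t)-B(t)R(t),\qquad R(t)=\frac1{2\pi}\int_0^\infty\frac{e^{-zy}}{B(-iy)}\,\frac{dy}{t+iy}.\tag{3.2}$$

**Theorem 1.** *Under condition (3.1), $\psi_L$ is a physical signal, and*

$$|\psi_L(t)-g(t)|\le\frac{e^{-L(t)}}{2\pi(E_R-\Lambda)|t|},\tag{3.3}$$

$$\int_{-\infty}^\infty e^{2L}|\psi_L-g|^2dt\le\frac1{2\pi(E_R-\Lambda)}.\tag{3.4}$$

*It minimizes the integral in (3.4) among all physical signals.*

*Proof.* On the negative imaginary axis,

$$-\log|B(-iy)|=\frac y\pi\int\frac{L(s)}{s^2+y^2}\,ds\le\Lambda y.\tag{3.5}$$

The integrand in (3.2) therefore has modulus at most $e^{-(E_R-\Lambda)y}/|t|$, which proves (3.3).

Suppose first that $L$ is bounded, so that $1/B\in H^\infty$. The energy amplitude of $g/B$ is

$$c(E)=\frac1{2\pi}\int_0^\infty\frac{e^{i(E-z)t}}{B(t)}\,dt.$$

For $E<0$, the integrand decays exponentially throughout the fourth quadrant. Rotating the contour and using (3.5), we obtain

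$$c(E)=\frac{-i}{2\pi}\int_0^\infty\frac{e^{(E-z)y}}{B(-iy)}\,dy,\qquad |c(E)|\le\frac1{2\pi(|E|+E_R-\Lambda)}.\tag{3.6}$$

Multiply $c(E)$ by $e^{-iEt+\eta E}$, integrate over $E<0$, and let $\eta\downarrow0$. The result is $R(t)$, so $R$ is the negative-energy part of $g/B$. Hence $\psi_L=B(g/B-R)$ is physical by (H1). Plancherel's theorem and (3.6) give $\|R\|_2^2\le1/[2\pi(E_R-\Lambda)]$, which is (3.4).

If $\psi$ is any physical signal, the negative-energy part of $(g-\psi)/B$ is again $R$. Thus $\int e^{2L}|\psi-g|^2\ge\|R\|_2^2$, which proves minimality.

For unbounded $L$, apply the above to $L_n=\min(L,n)$. The functions $B_n$ converge to $B$ pointwise in the half-plane and are bounded by one, so they converge weak-$*$ on the line. By (3.6) and dominated convergence, $R_n\to R$ in $L^2$. Therefore $\psi_{L_n}\to\psi_L$ weakly in $L^2$, and $\psi_L$ is physical. Both (3.4) and the inequality $\int e^{2L}|\psi-g|^2\ge\|R_n\|_2^2$ pass to the limit. ∎

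For $L=0$, Eq. (3.2) is the signal of the Breit-Wigner amplitude restricted to $E>0$. Theorem 1 suppresses its error bound by $e^{-L(t)}$, at the sole cost of replacing $E_R$ by $E_R-\Lambda$.

### The analogue of Eq. (1.2)

Let $a_L$ be the amplitude of $\psi_L$. Fix $\rho\in C_c^\infty(-\sigma,\sigma)$ with $\int\rho=1$, and put

$$\Delta(E)=m(E)\,a_L(E),\qquad m(E)=\int\rho(s)e^{i(E-z)s}ds.$$

For a polynomial $f$, let $\rho_f=f(i\partial_s)(\rho e^{-izs})$. Integration by parts gives $f(E)m(E)=\int\rho_f(s)e^{iEs}ds$, so the signal of $f\Delta$ is $\rho_f*\psi_L$. Since $m(z)=1$, we also have $\rho_f*g=f(z)g$ for $|t|>\sigma$. For such $t$, Eq. (3.3) gives

$$\left|\int_0^\infty dE\,e^{-iEt}f(E)\Delta(E)-\theta(t)f(z)e^{-izt}\right|\le\frac{\|\rho_f\|_1\,\sup_{|s-t|\le\sigma}e^{-L(s)}}{2\pi(E_R-\Lambda)(|t|-\sigma)}.\tag{3.7}$$

Thus one square-integrable function on the scattering spectrum acts as $\delta(E-z)$, up to the stated error. The step function is now a consequence of the integration. Equation (3.7) covers the constant $f$ of Ref. [3] and the quadratic $f$ of Ref. [4].

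### A finite rise time

Suppose that the signal may build up during $0\le t\le T$. For $t_0\ge0$, apply Theorem 1 to $L(\cdot+t_0)$, delay the result by $t_0$, and multiply it by $e^{-izt_0}$. This gives (3.4) with $g$ replaced by $\theta(t-t_0)e^{-izt}$ and $\Lambda$ replaced by

$$\Lambda(t_0)=\frac1\pi\int\frac{L(t)}{(t-t_0)^2}\,dt.\tag{3.8}$$

Because $\Gamma\int|g|^2=1$, the weights of the acausal precursor and of the deviation from the exponential are

$$P_-=\Gamma\int_{-\infty}^0|\psi|^2dt,\qquad P_+=\Gamma\int_T^\infty|\psi-e^{-izt}|^2dt.$$

Let $A_\pm>0$ satisfy $(\sqrt{A_-}+\sqrt{A_+})^2\le2\pi(E_RT-1)$. Take $L=A_-/2$ for $t<0$, $L=0$ on $[0,T]$, and $L=A_+/2$ for $t>T$. At $t_0=T\sqrt{A_-}/(\sqrt{A_-}+\sqrt{A_+})$, Eq. (3.8) gives $\Lambda(t_0)\le E_R-1/T$. The resulting signal obeys

$$e^{A_-}P_-+e^{A_+}P_+\le\frac{\Gamma T}{2\pi},\qquad \Gamma\int|\psi-g|^2dt\le2\Gamma T.\tag{3.9}$$

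The second bound follows from $\|\psi-g\|_2\le\sqrt T+\sqrt{T/2\pi}$.

For example, let $\Gamma T\ll1$ and allow ten oscillation periods, $E_RT=20\pi$. The restricted Breit-Wigner amplitude, delayed by $T/2$, gives $P_-+P_+\approx\Gamma T/(\pi E_RT)^2\approx3\times10^{-5}\,\Gamma T$. Equation (3.9) with $A_-=A_+=\pi(E_RT-1)/2$ gives $P_-+P_+<2\times10^{-43}\,\Gamma T$.

## 4. Narrow resonances

We now show that the constant in (3.1) cannot be improved for any monotone shape of the error.

Let $\ell$ vanish on $[0,1]$, be positive and nonincreasing on $(-\infty,0)$, and be positive and nondecreasing on $(1,\infty)$. Put $x=E_RT$ and

$$\nu(s)=\frac1\pi\int\frac{\ell(r)}{(r-s)^2}\,dr,\qquad \nu_*=\inf_{0\le s\le1}\nu(s),$$

$$\mathcal E(\psi)=\int e^{2x\ell(t/T)}|\psi-g|^2dt.$$

**Theorem 2.** *The following hold for all sufficiently large $x$, uniformly in $0<\Gamma T\le1$.*

*(a) If $\nu_*<1$, some physical signal has $\mathcal E(\psi)\le2T$.*

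*(b) If $\nu_*>1$, every physical signal has $\mathcal E(\psi)\ge Te^{c_0x}$, where $c_0>0$ depends only on $\ell$.*

*Proof.* (a) Choose $s_0\in[0,1]$ with $\nu(s_0)<1$. For $L(t)=x\ell(t/T)$, Eq. (3.8) gives $\Lambda(s_0T)=E_R\nu(s_0)$. Since $L=0$ on $[0,T]$, the delayed signal of Sec. 3 satisfies

$$\sqrt{\mathcal E}\le\sqrt T\left(1+[2\pi x(1-\nu(s_0))]^{-1/2}\right).$$

(b) Use units in which $T=1$, so that $E_R=x$ and $\Gamma\le1$. Assume that $N=1+\sqrt{\mathcal E(\psi)}$ is finite. For $0<h\le1/4$, define

$$v(t)=\left(\int_0^h-\int_h^{2h}\right)e^{-izs}\psi(t-s)\,ds.$$

The amplitude of $v$ is a product of two $L^2$ functions. Hence $v\in H^\infty$, and $v$ is continuous up to the real line.

The same operation applied to $g$ gives a function that is supported in $[0,2h]$ and bounded by $h$. The Cauchy-Schwarz inequality then yields

$$|v(t)|\le Ne^{-x\ell_h(t)},\qquad \ell_h(t)=\inf_{[t-2h,\,t]}\ell,$$

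where we used that $\ell_h=0$ on $[0,2h]$. By (H2), at $t=s-iy$,

$$|v(t)e^{izt}|\le Ne^{\Gamma s/2}\,e^{xy[1-\nu_{h,y}(s)]},\qquad \nu_{h,y}(s)=\frac1\pi\int\frac{\ell_h(r)\,dr}{(r-s)^2+y^2}.\tag{4.1}$$

Choose $c\in(0,1)$ with $1+c<\nu_*$, and put $\mu=\min\{\ell(-\tfrac12),\ell(\tfrac32)\}>0$. By monotone convergence, $\nu_{h,y}$ increases to $\nu$ as $h,y\downarrow0$. Also, $\nu=\infty$ outside $[0,1]$. The sets $\{s:\nu_{h,y}(s)>1+c\}$ are open by Fatou's lemma, and they increase to cover $[-1,2]$. By compactness, we can fix $h$ and $y_0\le\mu/4$, depending only on $\ell$, such that $\nu_{h,y_0}>1+c$ on $[-1,2]$.

Deform the segment $[-1,2]$ into the other three sides of the rectangle of depth $y_0$. On the bottom side, the last exponent in (4.1) is at most $-cy_0x$. For the vertical sides, note that $\ell_h\ge\mu$ on $(-\infty,-1]$ and on $[2,\infty)$. This gives $y\nu_{h,y}\ge\mu/2$ on those sides, so the exponent there is at most $-y_0x$. Therefore

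$$\left|\int_{-1}^2v(t)e^{izt}dt\right|\le CNe^{-cy_0x}.\tag{4.2}$$

We can also evaluate this integral on the real line. With $u=\psi e^{izt}$, it equals

$$\int_0^h\!\!\int_0^h[u(2-s-s')-u(-1-s-s')]\,ds\,ds'=h^2+O(Ne^{-\mu x}),\tag{4.3}$$

because $u=\theta+(\psi-g)e^{izt}$ and $\ell\ge\mu$ at all the arguments involved. Since $\mu\ge cy_0$, Eqs. (4.2) and (4.3) imply $N\ge C'e^{cy_0x}$ with $C'>0$. This proves (b). ∎

Theorem 2 determines the trade-off between causality and exponential decay. Let $x\to\infty$ with $\Gamma T\le1$ and $\log(1/\Gamma T)=o(x)$, and fix $b_\pm>0$. *Physical signals with $\Gamma\int|\psi|^2$ bounded and*

$$P_-\le e^{-b_-E_RT},\qquad P_+\le e^{-b_+E_RT}$$

*exist for large $x$ if*

$$\sqrt{b_-}+\sqrt{b_+}<\sqrt{2\pi},\tag{4.4}$$

*and do not exist if the opposite strict inequality holds.*

Existence follows from (3.9). For the converse, take $\ell=b_-/2$ on $s<0$ and $\ell=b_+/2$ on $s>1$, so that $\nu_*=(\sqrt{b_-}+\sqrt{b_+})^2/2\pi>1$. The assumed bounds would keep $\Gamma\mathcal E$ bounded, whereas Theorem 2 gives $\Gamma\mathcal E\ge\Gamma Te^{c_0x}\to\infty$.

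Theorem 2 also gives the best stretched-exponential tails. For $\ell(s)=b\operatorname{dist}(s,[0,1])^\beta$ with $0<\beta<1$,

$$\nu(s)=\frac{b\beta}{\sin\pi\beta}\left[s^{\beta-1}+(1-s)^{\beta-1}\right].$$

The critical coefficient is therefore $b=2^{\beta-2}\sin(\pi\beta)/\beta$.

## 5. Resonances of arbitrary width

We now keep the resonance fixed and let the rise time grow. For fixed $M>0$, the least uniform error is

$$\varepsilon(T)=\inf\Big\{\sup_{t\notin[0,T]}|\psi(t)-g(t)|:\ \psi\text{ physical},\ |\psi|\le M\text{ on }[0,T]\Big\}.$$

Write $z=|z|e^{-i\chi}$ with $0<\chi<\pi/2$, and define

$$F(\omega)=|z|\,\frac{\sin^2[(\omega+\chi)/2]}{\sin\omega},\qquad \chi\le\omega<\pi.$$

Differentiation gives

$$F'=|z|\frac{\cos\chi-\cos\omega}{2\sin^2\omega},\qquad F''=|z|\frac{(\cos\omega-\cos\chi)^2+\sin^2\chi}{2\sin^3\omega}>0.\tag{5.1}$$

Thus $\omega F'-F$ increases strictly from $-\Gamma/2$ to $+\infty$, and $F(\omega)/\omega$ has a unique minimizer $\omega_*\in(\chi,\pi)$. Put

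$$\lambda=\frac{F(\omega_*)}{\omega_*}=F'(\omega_*),\qquad K=8\pi\lambda\sin^2\omega_*\,\left|1-\frac{4\lambda}{z}\right|^{1/2}.\tag{5.2}$$

**Theorem 3.** *As $T\to\infty$,*

$$\varepsilon(T)=(1+o(1))\,M\,(KM^2T)^{-\pi/(2\omega_*)}\,e^{-\pi\lambda T}.\tag{5.3}$$

*The infimum is unchanged if $\psi$ ranges over $H^\infty$.*

Every transition amplitude $\langle\varphi_f|e^{-iHt}|\varphi_i\rangle$ with $H\ge0$ belongs to $H^\infty$. The lower bound in (5.3) is therefore independent of the model, like Hegerfeldt's theorem.

*Proof.* **Reduction to a distance.** A physical signal that is bounded on the line lies in $H^\infty$. Conversely, if $\psi\in H^\infty$ and $\eta>0$, then $\psi/(1+i\eta t)$ is physical. Its modulus is no larger than that of $\psi$, and its error exceeds that of $\psi$ by at most $\eta\sup|tg(t)|$. Letting $\eta\downarrow0$ proves the last assertion.

Put $\tau=t/T$ and

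$$B_\alpha(\tau)=\exp\left(i\alpha\log\frac{1-\tau}{\tau}\right),$$

where the logarithm has imaginary part in $(0,\pi)$ for $\operatorname{Im}\tau<0$. Both $B_\alpha$ and $1/B_\alpha$ lie in $H^\infty$. On the real line, $|B_\alpha|$ equals $1$ inside $(0,1)$ and $e^{-\pi\alpha}$ outside. By (H3),

$$D(\alpha)\equiv\operatorname{dist}\left(\frac{\theta(\tau-1)e^{-izT\tau}}{B_\alpha},H^\infty\right)=\sup_{\|k\|_{H^1}\le1}\left|\int_1^\infty\frac{e^{-izT\tau}}{B_\alpha(\tau)}k(\tau)\,d\tau\right|.\tag{5.4}$$

Multiplying through by $B_\alpha$, we see that

$$D(\alpha)<M\ \Rightarrow\ \varepsilon\le Me^{-\pi\alpha},\qquad D(\alpha)>M\ \Rightarrow\ \varepsilon\ge Me^{-\pi\alpha}.\tag{5.5}$$

**The contour.** Consider the curve

$$\tau(\omega)=\frac12+\frac{\sin\chi-i(\cos\chi-\cos\omega)}{2\sin\omega},\qquad\chi\le\omega<\pi,$$

which runs from $1$ to infinity in the fourth quadrant. Its depth $y=-\operatorname{Im}\tau$ satisfies

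$$y'=\frac{1-\cos\chi\cos\omega}{2\sin^2\omega}\ge(1-\cos\chi)\,|\operatorname{Re}\tau'|.$$

Hence the curve meets the length condition in (H4).

Since $e^{-izT\tau}/B_\alpha$ is bounded in the fourth quadrant, the integral in (5.4) can be moved to this curve. This is immediate for rational $k\in H^1$, and extends to all of $H^1$ by density and (H4).

With $p=(\omega-\chi)/2$ and $q=(\omega+\chi)/2$, we have

$$\tau=e^{-ip}\frac{\sin q}{\sin\omega},\qquad 1-\tau=e^{iq}\frac{\sin p}{\sin\omega}.$$

It follows that, on the curve,

$$\arg\frac{1-\tau}\tau=\omega,\qquad \operatorname{Re}(iz\tau)=F(\omega),\qquad z\tau(1-\tau)=F'(\omega).\tag{5.6}$$

**The saddle point.** Let $\alpha=\lambda T+d$, with $d$ real and $d=O(\log T)$. The integrand in (5.4) is then $e^{-T\Phi}k/B_d$, where

$$\Phi(\tau)=iz\tau+i\lambda\log\frac{1-\tau}\tau,\qquad\Phi'(\tau)=i\left(z-\frac\lambda{\tau(1-\tau)}\right).$$

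By (5.6), $\operatorname{Re}\Phi=F(\omega)-\lambda\omega$ on the curve. By (5.1) and (5.2), this function is nonnegative and has a single, nondegenerate zero at $\omega_*$. Equation (5.6) also shows that $\tau_*=\tau(\omega_*)$ is a zero of $\Phi'$. Its depth $y_*$ and the second derivative there are given by

$$y_*=\frac{\lambda\sin\omega_*}{|z|},\qquad|\Phi''(\tau_*)|=\frac{|z|^2}{\lambda}\left|1-\frac{4\lambda}z\right|^{1/2},$$

where we used $(1-2\tau_*)^2=1-4\lambda/z$. In particular, $K=8\pi y_*^2|\Phi''(\tau_*)|$.

We need Laplace's method to hold uniformly for $\|k\|_1\le1$. Outside a fixed small neighborhood of $\omega_*$, (H4) bounds the contribution by $e^{-cT}T^{O(1)}$. Inside it, the functions $k(\tau(\omega))$ are uniformly bounded and uniformly Lipschitz, by (H4) and Cauchy's estimate. After the substitution $\omega=\omega_*+s/\sqrt T$, we have there

$$|e^{-T\Phi}|\le e^{-cs^2},\qquad \frac{B_d(\tau_*)}{B_d(\tau)}=\exp O\!\left(\frac{|d|\,|s|}{\sqrt T}\right).$$

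By dominated convergence, the modulus of the integral is therefore

$$e^{d\omega_*}\sqrt{\frac{2\pi}{T|\Phi''(\tau_*)|}}\ \big(|k(\tau_*)|+o(1)\big),$$

uniformly in $k$. Since $\sup|k(\tau_*)|=1/(4\pi y_*)$, we obtain

$$D(\lambda T+d)=(1+o(1))\,\frac{e^{d\omega_*}}{\sqrt{KT}}.$$

Finally, insert $d=\omega_*^{-1}\log(M\sqrt{KT})\pm\eta$ into (5.5). Letting $T\to\infty$ and then $\eta\downarrow0$ gives (5.3). ∎

For a narrow resonance, expanding (5.2) gives $\omega_*\sim(6\Gamma/E_R)^{1/3}$ and

$$\pi\lambda=\frac{\pi E_R}4\left[1+\frac{1+o(1)}4\left(\frac{6\Gamma}{E_R}\right)^{2/3}\right].$$

The leading term agrees with the symmetric point $b_-=b_+=\pi/2$ of (4.4), since $P_\pm$ are quadratic in the error.

## 6. Conclusion

The complex delta function can be replaced by a square-integrable amplitude on the scattering spectrum. This amplitude reproduces both the exponential law and the causal step, with the explicit error (3.7). For narrow resonances, the attainable accuracy is governed by the condition that the logarithmic integral $\int L(t)(t-t_0)^{-2}dt$ be less than $\pi E_R$ for some position $t_0$ of the front. For any fixed resonance, Eq. (5.3) gives the least uniform error at long rise times.

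These results concern the full amplitude, including its phase. They describe what positivity of the energy allows, and we do not claim that a particular atom emits the optimal signal. They do show that the power-law errors of the restricted Breit-Wigner amplitude are avoidable: the error that the lower bound of the energy actually forces is exponentially small in $E_RT$.
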